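\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Kb}{\mathrm{K}^b}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\pr}{pr}
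\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\cone}{cone}

\title[Refined categorical Torelli for GM threefolds]{An elementary proof of the refined categorical Torelli theorem for Gushel--Mukai threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jacovskis, Lin, Liu and Zhang proved that a general ordinary Gushel--Mukai threefold is determined by its Kuznetsov component together with the projection of the tautological bundle to that component. We give a short proof, valid for all smooth Gushel--Mukai threefolds and all exact equivalences. It rests on mutation triangles, Serre duality and two general facts about bounded complexes. It needs no stability conditions, moduli spaces, Fourier--Mukai kernels or Hochschild cohomology.
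\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth Fano variety $X$ can be recovered from its derived category $\D^b(X)$. The proof, due to Bondal and Orlov \cite{BO}, is elementary: it uses the Serre functor to find the anticanonical ring among the morphisms of the category. Reconstruction from a proper subcategory of $\D^b(X)$ has usually required much heavier tools. In this paper we treat one such problem in the elementary way.

\subsection{Kuznetsov components and refined Torelli theorems}

Let $X$ be a Gushel--Mukai (GM) threefold, and let $\cE$ be the rank two bundle that it inherits from $\Gr(2,5)$. Its \emph{Kuznetsov component} is defined by the decomposition
\[
\D^b(X)=\langle \Ku(X),\cE,\oh_X\rangle .
\]
Non-isomorphic GM threefolds can have equivalent Kuznetsov components \cite{KPcones}. The first main theorem of Jacovskis, Lin, Liu and Zhang \cite[Theorems 1.2 and 9.2]{JLLZ} says that, for general ordinary GM threefolds, one object removes this ambiguity. The object is $\pi(\cE)$, where $\pi\colon \D^b(X)\to\Ku(X)$ is right adjoint to the inclusion. The statement involves only triangulated categories, while the known proofs go through Bridgeland moduli spaces or through invariants of dg categories.

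\begin{question}
Can one see directly, from exact triangles and Serre duality, that the pair $(\Ku(X),\pi(\cE))$ determines $X$?
\end{question}

\subsection{Main results}

We give such a proof. It requires no generality assumption.

\begin{theorem}[Theorem \ref{thm:refined}]\label{intro:main}
Let $X$ and $X'$ be smooth GM threefolds, ordinary or special. If there is an exact equivalence $\Phi\colon\Ku(X)\to\Ku(X')$ with $\Phi(\pi(\cE))\cong\pi'(\cE')$, then $X\cong X'$.
\end{theorem}

This follows from two statements about the larger category $\cD_X:=\oh_X^\perp=\langle\Ku(X),\cE\rangle$.

\begin{theorem}[Theorem \ref{thm:extension}]\label{intro:extension}
Under the hypotheses of Theorem \ref{intro:main}, there is an exact equivalence $\cD_X\simeq\cD_{X'}$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:orthogonal}]\label{intro:orthogonal}
Let $X$ and $X'$ be smooth GM threefolds. If there is an exact equivalence $\cD_X\simeq\cD_{X'}$, then $X\cong X'$.
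\end{theorem}

We do not treat the other results of \cite{JLLZ}, which concern $\Ku(X)$ without a marked object.

\subsection{Methods}

All computations are made on \emph{negative sheaves} $V$, such as $\oh_X(-m)$ for $m\gg0$. Their cohomology lies in degree three, so the mutation $\bL V$ of $V$ through $\oh_X$ differs from $V$ only in degree two. Each further mutation lowers this bound by at most one. Hence morphisms of non-positive degree between the resulting objects are easy to control. Every object of $\D^b(X)$ is a bounded complex of negative sheaves, and one induction on the length of a complex (Lemma \ref{lem:induction}) carries information from negative sheaves to all objects.

For Theorem \ref{intro:extension}, we write $\bL V$ as the fiber of a morphism from an object of $\Ku(X)$ to a sum of copies of $\cE[-1]$. The hypothesis on $\pi(\cE)$ lets us move this morphism to $X'$. Its fiber there is functorial in $V$, and this functor extends to the required equivalence.

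For Theorem \ref{intro:orthogonal}, we use the functor $\sR=\bL(-\otimes\oh_X(1))$, which is intrinsic to $\cD_X$. A linear form on $X$ gives a natural transformation $\id\to\sR$. Conversely, any natural transformation $\id\to\sR$ acts on the objects $\bL V$ as a linear form does. An equivalence therefore sends linear forms on $X'$ to linear forms on $X$, and this map preserves quadratic relations. The main point is that it is injective. The transformation attached to a linear form has a fiber which is again an exact functor. So its vanishing amounts to the existence of a splitting, and splittings pass from negative sheaves to complexes by the same induction. Since $X'$ is cut out by quadrics, the theorem follows.

\subsection{Related work}

\subsubsection{Proofs by moduli spaces}
The proof in \cite{JLLZ} identifies a Bridgeland moduli space with the minimal model of the surface of conics on $X$, blows up the point given by $\pi(\cE)$, and applies Logachev's reconstruction theorem. Jacovskis, Liu and Zhang \cite[Theorem 1.2]{JLZ} later covered all index one prime Fano threefolds of genus at least six, by realizing $X$ as a Brill--Noether locus. Thus the statement of Theorem \ref{intro:main} is known. Both proofs use wall-crossing, and the existence and uniqueness of Serre-invariant stability conditions.

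\subsubsection{Proofs by enhancements}
The closest work is that of Lin and Zhang \cite{LZ}. They, and independently Ma \cite{Ma}, show that the dg category $\oh_X^\perp$ determines a Fano variety of dimension at least three with $-K_X$ very ample. They do so by recovering the dg categories of its anticanonical divisors. Lin and Zhang deduce Theorem \ref{intro:main} for enhanced equivalences by dg gluing \cite[Corollary 1.10(b)]{LZ}. They also recover equations of low degree from the Hochschild--Serre algebra of $\oh_X^\perp$, which they study through kernels on $X\times X$ \cite[Theorem 1.8]{LZ}.

The shortest proof of Theorem \ref{intro:main} that we can assemble from the literature has three parts. First, one lifts $\Phi$ to a Fourier--Mukai equivalence by a theorem of Li, Pertusi and Zhao \cite[Theorem 1.3]{LPZ}, itself proved with stability conditions and existence results for semistable objects. Then one glues dg categories. Finally, one applies \cite[Theorem 1.8]{LZ}.

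The plan of passing to $\oh_X^\perp$ and reading off quadrics from products of natural transformations is therefore already in \cite{LZ}. The use of transformations $\id\to\sR$ goes back to Huybrechts--Rennemo \cite{HR} and Pirozhkov \cite{Pir}. Our contribution is to carry out this plan without any of the three parts above. A cone construction on negative sheaves replaces the first two, and the splitting argument of Proposition \ref{prop:nonvanishing} replaces the third. In particular, we never have to determine the space of all transformations $\id\to\sR$, enhanced or not.

\subsubsection{Functors and negative sheaves}
The technique of controlling a functor by its values on negative line bundles is due to Orlov \cite{Orl} and Lunts--Orlov \cite{LO}, and Lemma \ref{lem:induction} is a variant of the convolution lemmas of \cite[Section 1]{Orl}. In Section \ref{sec:extension} we replace $\Phi$ by a functor that agrees with it on objects. A result of this kind, for orthogonals of a single exceptional bundle, is reported in \cite[Remark 1.7]{LZ}.

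\subsection{Notation and conventions}
\begin{itemize}
\item The ground field is $\CC$, and categories and functors are $\CC$-linear.
\item $\D^{\geq c}$ consists of the complexes with no cohomology in degrees below $c$.
\item $\Kb(\cN)$ is the bounded homotopy category of an additive category $\cN$.
\item The \emph{fiber} of a morphism $f$ is $\cone(f)[-1]$.
\item A \emph{morphism of exact functors} is a natural transformation that commutes with shifts.
\item A prime marks the counterpart on $X'$ of something defined on $X$.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec:general} contains the general facts that we need, and Section \ref{sec:GM} those specific to GM threefolds. Negative sheaves are studied in Section \ref{sec:negative}. Theorem \ref{intro:extension} is proved in Section \ref{sec:extension}, and Theorems \ref{intro:orthogonal} and \ref{intro:main} in Section \ref{sec:torelli}.

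\section{Mutations and exact functors}\label{sec:general}

\subsection{Mutations}
Let $X$ be a smooth projective variety and let $U\in\D^b(X)$ be exceptional, that is, $\RHom(U,U)=\CC$. Put $U^\perp=\{F\mid\RHom(U,F)=0\}$. The inclusion of $U^\perp$ has an exact left adjoint $\bL_U$, the \emph{left mutation}. The unit of the adjunction fits into a functorial triangle
\[
\RHom(U,F)\otimes U\to F\to\bL_UF\to\RHom(U,F)\otimes U[1].
\]

\subsection{Exact functors on bounded complexes}
Let $\cN$ be an essentially small additive category. We first recall the classical realization theorem. Its short proof is the only place where dg categories occur in this paper.

\begin{proposition}[{Keller--Vossieck \cite[3.2]{KV}}]\label{prop:KV}
Let $\cT$ be a full triangulated subcategory of $\D^b(X)$. Let $M\colon\cN\to\cT$ be a functor with $\Hom(MV_1,MV_2[i])=0$ for all $V_1,V_2\in\cN$ and $i<0$. Then, up to isomorphism, $M$ extends to an exact functor $\Kb(\cN)\to\cT$.
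\end{proposition}

\begin{proof}
Let $\cI$ be the dg category of injective resolutions of objects of $\cT$. Let $\cB$ be the dg category with the objects of $\cN$ and morphism complexes $\tau_{\leq0}\Hom_{\cI}(MV_1,MV_2)$. There are dg functors $\cN\to H^0(\cB)\leftarrow\cB\to\cI$, and the middle one is a quasi-equivalence by hypothesis. Pass to homotopy categories of pretriangulated hulls \cite{BK}. The middle arrow becomes an equivalence, and the two ends become $\Kb(\cN)$ and $\cT$.
\end{proof}

\begin{lemma}\label{lem:induction}
Let $A,B,T$ be exact functors from $\Kb(\cN)$ to a triangulated category, and let $z\colon B\to T$ be a morphism of exact functors. Suppose that
\begin{enumerate}
\item $\Hom(AV_1,BV_2[i])=0$ for all $V_1,V_2\in\cN$ and $i<0$;
\item there is a natural transformation $\sigma\colon A|_{\cN}\to B|_{\cN}$ such that $z_V\sigma_V$ is an isomorphism for every $V\in\cN$.
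\end{enumerate}
Then for every $C\in\Kb(\cN)$ there is a morphism $\sigma_C\colon AC\to BC$ such that $z_C\sigma_C$ is an isomorphism.

In particular, if \textup{(1)} holds and $A|_\cN\cong B|_\cN$, then $AC\cong BC$ for every $C$.
\end{lemma}

\begin{proof}
After a shift, $C$ lies in degrees $[0,n]$. Let $p\colon C\to C^0$ be the projection. By induction on $n$ we construct $\sigma_C$ with the additional property $B(p)\sigma_C=\sigma_{C^0}A(p)$. The case $n=0$ is (2).

For $n>0$, let $C_1$ be the complex $C^1\to\dots\to C^n$ placed in degrees $[0,n-1]$, with projection $p_1\colon C_1\to C^1$. There is a triangle
\[
C\xrightarrow{\,p\,}C^0\xrightarrow{\,d\,}C_1\to C[1].
\]
The induction hypothesis provides $\sigma_{C_1}$. Since $p_1d$ is a morphism of $\cN$, we have
\[
B(p_1)\,\sigma_{C_1}A(d)=\sigma_{C^1}A(p_1d)=B(p_1)\,B(d)\sigma_{C^0}.
\]
The fiber $F$ of $p_1$ is an iterated extension of objects $V[i]$ with $V\in\cN$ and $i<0$. So $\Hom(AC^0,BF)=0$ by (1), and we may cancel $B(p_1)$ to get $\sigma_{C_1}A(d)=B(d)\sigma_{C^0}$. Complete this square to a morphism of triangles $(\sigma_C,\sigma_{C^0},\sigma_{C_1})$. Its composite with $z$ is a morphism of triangles in which two components are isomorphisms. Hence so is the third, $z_C\sigma_C$.

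For the last assertion, take $T=B$ and $z=\id$.
\end{proof}

\section{Gushel--Mukai threefolds and their Kuznetsov components}\label{sec:GM}

A \emph{GM threefold} is a smooth three-dimensional intersection $X\subset\PP^{10}$ of the cone over $\Gr(2,5)\subset\PP^9$ with a $\PP^7$ and a quadric. It is \emph{special} if the $\PP^7$ contains the vertex, and \emph{ordinary} otherwise. Projection from the vertex gives a morphism $X\to\Gr(2,5)$, and the tautological sequence pulls back to
\begin{equation}\label{eq:taut}
0\to\cE\to\oh_X^{\oplus5}\to\cQ\to0 .
\end{equation}
We use only the following standard facts; see \cite[Section 2]{DK} and \cite[Section 2]{KP}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} We have $\omega_X\cong\oh_X(-1)$. The embedding $X\subset\PP^7$ is given by the complete linear system $W:=H^0(\oh_X(1))$, and $X$ is an intersection of quadrics.
\item\label{G2} The bundles $\oh_X$ and $\cE$ are exceptional, and $H^\bullet(\cE)=H^\bullet(\cQ^\vee)=0$.
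\end{enumerate}
For the last vanishing, note that the direct image of $\oh_X$ on $\Gr(2,5)$ has a Koszul resolution by sums of line bundles $\oh(-k)$ with $0\leq k\leq4$. For these $k$, the bundle $\cQ^\vee(-k)$ on $\Gr(2,5)$ is acyclic by Bott's theorem.

\begin{definition}
Put $\cD_X:=\oh_X^\perp$ and $\Ku(X):=\cD_X\cap\cE^\perp$. The left adjoints to their inclusions in $\D^b(X)$ are $\bL:=\bL_{\oh_X}$ and $\pr:=\bL_\cE\bL$. We write $u_F\colon F\to\bL F$ for the unit, and $\pi$ for the right adjoint to the inclusion of $\Ku(X)$.
\end{definition}

Every $F\in\cD_X$ lies in a functorial triangle
\begin{equation}\label{eq:decomposition}
\RHom(\cE,F)\otimes\cE\to F\to\pr F\to\RHom(\cE,F)\otimes\cE[1].
\end{equation}

\subsection{The projection of \texorpdfstring{$\cE$}{E}}
Put $P:=\pi(\cE)$, and let $\varepsilon\colon P\to\cE$ be the counit. For $K\in\Ku(X)$, composition with $\varepsilon$ gives isomorphisms
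\begin{equation}\label{eq:counit}
\Hom(K,P[i])\xrightarrow{\ \sim\ }\Hom(K,\cE[i]).
\end{equation}

\begin{lemma}\label{lem:P}
The space $\Hom(P,\cE)$ is one-dimensional and spanned by $\varepsilon$.
\end{lemma}

\begin{proof}
We rederive the description of $P$ given in \cite[Section 5]{JLLZ}. By Serre duality and \ref{G2}, we have $\RHom(\cE,\oh_X(-1))=0$ and $H^\bullet(\cQ(-1))=0$. So \eqref{eq:taut} gives
\[
\RHom(\cE,\cQ(-1))\cong\RHom(\cE,\cE(-1))[1]\cong\CC[-2].
\]
It follows that the fiber of a non-zero morphism $\cE\to\cQ(-1)[2]$ lies in $\Ku(X)$. For $K\in\Ku(X)$ we have $\RHom(K,\cQ(-1))\cong\RHom(\cQ,K)^\vee[-3]=0$, again by \eqref{eq:taut}. Hence this fiber is $P$, and there is a triangle
\[
\cQ(-1)[1]\to P\xrightarrow{\ \varepsilon\ }\cE\to\cQ(-1)[2].
\]
Applying $\Hom(-,\cE)$ gives $\Hom(\cE,\cE)\xrightarrow{\sim}\Hom(P,\cE)$.
\end{proof}

\subsection{The rotation functor}
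Define $\sR\colon\cD_X\to\cD_X$ by $\sR F:=\bL(F(1))$.

\begin{lemma}\label{lem:rotation}
For any exact equivalence $G\colon\cD_X\to\cD_{X'}$ there is a natural isomorphism $\alpha\colon\sR'G\to G\sR$.
\end{lemma}

\begin{proof}
For $F_1,F_2\in\cD_X$, adjunction and Serre duality give natural isomorphisms
\[
\Hom(\sR F_1,F_2)\cong\Hom(F_1(1),F_2)\cong\Hom(F_2,F_1[3])^\vee .
\]
The same holds on $X'$. So $\Hom(G\sR F_1,GF_2)\cong\Hom(\sR'GF_1,GF_2)$ naturally in both variables, and Yoneda's lemma applies.
\end{proof}

\section{Negative sheaves and their projections}\label{sec:negative}

In this section $X$ is a GM threefold.

\begin{definition}
A coherent sheaf $V$ on $X$ is \emph{negative} if $\Ext^i(U,V)=0$ for $i\leq2$, where
\[
U:=\oh_X\oplus\oh_X(-1)\oplus\oh_X(-2)\oplus\cQ .
\]
From now on, $\cN$ denotes the additive category of negative sheaves on $X$.
\end{definition}

By Serre duality and Serre vanishing, $\oh_X(-m)$ is negative for $m\gg0$. So every coherent sheaf is a quotient of a sum of negative line bundles of this form.

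\begin{lemma}\label{lem:resolution}
The natural functor $\Kb(\cN)\to\D^b(X)$ identifies $\D^b(X)$ with the Verdier quotient of $\Kb(\cN)$ by the acyclic complexes.
\end{lemma}

\begin{proof}
By the usual criterion for localizing a subcategory \cite[Proposition I.3.3]{RD}, it suffices to show that each bounded complex $F$ of coherent sheaves receives a quasi-isomorphism from an object of $\Kb(\cN)$. Choose a bounded above resolution $C\to F$ with terms in $\cN$. For $n\ll0$ it induces a quasi-isomorphism from the truncation $V\to C^n\to C^{n+1}\to\cdots$, where
\[
0\to V\to C^n\to C^{n+1}\to C^{n+2}
\]
is exact. Put $V_1=C^n/V$ and $V_2=C^{n+1}/V_1\subset C^{n+2}$. The long exact sequences give in turn $\Hom(U,V_2)=0$, $\Ext^{\leq1}(U,V_1)=0$ and $\Ext^{\leq2}(U,V)=0$. So $V$ is negative.
\end{proof}

We use the same symbol for a functor on $\D^b(X)$ and for its composite with $\Kb(\cN)\to\D^b(X)$. For a sheaf $V$, define natural morphisms
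\[
\iota_j\colon V(j)\to\sR^j\bL V,\qquad \iota_0:=u_V,\qquad \iota_{j+1}:=u_{(\sR^j\bL V)(1)}\circ\iota_j(1).
\]

\begin{lemma}\label{lem:estimates}
Let $V$ and $V_1$ be negative sheaves.
\begin{enumerate}
\item The map $\iota_j\circ-\colon\Hom(V_1,V(j))\to\Hom(V_1,\sR^j\bL V)$ is bijective for $j=1$ and injective for $j=2$.
\item $\RHom(\cE,\bL V)\cong h(V)[-2]$ naturally in $V$, where $h(V):=\Ext^3(\cQ,V)$.
\item For $i<0$ we have
\[
\Hom(\bL V_1,\bL V[i])=\Hom(\bL V_1,\sR\bL V[i])=\Hom(\pr V_1,\pr V[i])=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:cones}
\cone(\iota_j)\in\D^{\geq2-j}\qquad\text{for } j=0,1,2 .
\end{equation}
For $j=0$ the cone is $H^3(V)\otimes\oh_X[-2]$. Assume the claim for some $j\leq1$, and put $F=(\sR^j\bL V)(1)$. The morphism $\iota_j(1)\colon V(j+1)\to F$ has cone in $\D^{\geq2-j}$, and $H^{\leq2}(V(j+1))=0$. Hence $\RHom(\oh_X,F)\in\D^{\geq2-j}$, and therefore
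\[
\cone(u_F)=\RHom(\oh_X,F)\otimes\oh_X[1]\in\D^{\geq1-j}.
\]
The octahedral axiom gives the claim for $j+1$. A sheaf has no non-zero morphism to an object of $\D^{\geq1}$, so \eqref{eq:cones} implies (1).

Since $\RHom(\oh_X,\bL V)=0$ and $\RHom(\cQ,\oh_X)=0$, the sequence \eqref{eq:taut} gives
\[
\RHom(\cE,\bL V)\cong\RHom(\cQ,\bL V)[1]\cong\RHom(\cQ,V)[1].
\]
This proves (2).

By \eqref{eq:cones}, both $\bL V$ and $\sR\bL V$ lie in $\D^{\geq0}$. By (2), the cone of $\bL V\to\pr V$ is $h(V)\otimes\cE[-1]$, so $\pr V\in\D^{\geq0}$ too. In each group in (3), adjunction lets us replace the first argument by the sheaf $V_1$. This proves (3).
\end{proof}

\section{Extending equivalences of Kuznetsov components}\label{sec:extension}

\begin{theorem}\label{thm:extension}
Let $X$ and $X'$ be GM threefolds, and let $\Phi\colon\Ku(X)\to\Ku(X')$ be an exact equivalence with $\Phi P\cong P'$. Then there is an exact equivalence $M\colon\cD_X\to\cD_{X'}$ such that $M\cE\cong\cE'$ and $MK\cong\Phi K$ for every $K\in\Ku(X)$.
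\end{theorem}

\begin{proof}
Fix an isomorphism $\Phi P\cong P'$. By \eqref{eq:counit} it gives linear isomorphisms
\begin{equation}\label{eq:transport}
\Hom(K,\cE[i])\cong\Hom(\Phi K,\cE'[i]),
\end{equation}
natural in $K\in\Ku(X)$.

\medskip
\textbf{Step 1.} \emph{We define $M$ on negative sheaves.}
For $V\in\cN$, Lemma \ref{lem:estimates}(2) shows that the triangle \eqref{eq:decomposition} for $\bL V$ reads
\begin{equation}\label{eq:LV}
h(V)\otimes\cE[-2]\to\bL V\to\pr V\xrightarrow{\ \delta_V\ }h(V)\otimes\cE[-1].
\end{equation}
Let $\gamma_V$ correspond to $\delta_V$ under \eqref{eq:transport}. It is natural in $V$, because $\delta_V$ is. Choose a triangle
\begin{equation}\label{eq:MV}
h(V)\otimes\cE'[-2]\to MV\to\Phi\pr V\xrightarrow{\ \gamma_V\ }h(V)\otimes\cE'[-1]
\end{equation}
in $\cD_{X'}$.

Apply $\Hom(-,\cE[i])$ to \eqref{eq:LV} and $\Hom(-,\cE'[i])$ to \eqref{eq:MV}. In the two long exact sequences, \eqref{eq:transport} identifies the maps induced by $\delta_V$ and by $\gamma_V$. So $\Hom(MV,\cE'[i])$ has the same dimension as $\Hom(\bL V,\cE[i])$. The latter group is $\Ext^i(V,\cE)$, since $H^\bullet(\cE)=0$. Thus
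\begin{equation}\label{eq:vanishing}
\Hom(MV,\cE'[i])=0\qquad\text{for } i<0 .
\end{equation}
Consequently, for $V_1,V_2\in\cN$ and $i\leq0$, the map
\begin{equation}\label{eq:injective}
\Hom(MV_1,MV_2[i])\to\Hom(MV_1,\Phi\pr V_2[i])\cong\Hom(\Phi\pr V_1,\Phi\pr V_2[i])
\end{equation}
is injective.

Given $f\colon V_1\to V_2$, the maps $\Phi\pr(f)$ and $h(f)\otimes\id$ extend to a morphism between the triangles \eqref{eq:MV}. Its remaining component $Mf\colon MV_1\to MV_2$ is unique, by \eqref{eq:injective} for $i=0$. Hence $M\colon\cN\to\cD_{X'}$ is a linear functor, and \eqref{eq:MV} is functorial in $V$. Applying $\pr'$ and $\RHom(\cE',-)$ to \eqref{eq:MV}, we obtain natural isomorphisms
\begin{equation}\label{eq:components}
\pr'MV\cong\Phi\pr V,\qquad \RHom(\cE',MV)\cong\RHom(\cE,\bL V).
\end{equation}

\medskip
\textbf{Step 2.} \emph{We extend $M$ to $\D^b(X)$.}
By \eqref{eq:injective} and Lemma \ref{lem:estimates}(3), we have $\Hom(MV_1,MV_2[i])=0$ for $i<0$. So Proposition \ref{prop:KV} extends $M$ to an exact functor $\Kb(\cN)\to\cD_{X'}$.

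Each side of each isomorphism in \eqref{eq:components} is now an exact functor on $\Kb(\cN)$. Condition (1) of Lemma \ref{lem:induction} holds for the first pair by Lemma \ref{lem:estimates}(3), and for the second by Lemma \ref{lem:estimates}(2). Therefore
\[
\pr'MC\cong\Phi\pr C,\qquad \RHom(\cE',MC)\cong\RHom(\cE,\bL C)
\]
for every $C\in\Kb(\cN)$. These formulas give the outer terms of the triangle \eqref{eq:decomposition} for $MC$. They show that $MC=0$ when $C$ is acyclic. By Lemma \ref{lem:resolution}, $M$ descends to an exact functor $\D^b(X)\to\cD_{X'}$. The same formulas then give
\[
M\oh_X=0,\qquad M\cE\cong\cE',\qquad MK\cong\Phi K\quad\text{for } K\in\Ku(X).
\]

\medskip
\textbf{Step 3.} \emph{The functor $M\colon\Ku(X)\to\Ku(X')$ is an equivalence.}
It agrees with $\Phi$ on objects, so it is essentially surjective and preserves the dimensions of Hom spaces. It is therefore enough to show that it is faithful.

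Let $f\colon K_1\to K_2$ satisfy $Mf=0$. Then $M(\cone f)\cong M(K_2\oplus K_1[1])$. The same holds with $\Phi$ in place of $M$, so $\cone f\cong K_2\oplus K_1[1]$. Put $d(F)=\sum_i\dim\Hom(K_1,F[i])$. The long exact sequence gives
\[
d(\cone f)=d(K_2)+d(K_1)-2r,
\]
where $r$ is the rank of $f\circ-$ on $\bigoplus_i\Hom(K_1,K_1[i])$. Hence $r=0$, and $f=f\circ\id=0$.

\medskip
\textbf{Step 4.} \emph{The functor $M\colon\cD_X\to\cD_{X'}$ is an equivalence.}
We first show that $M\varepsilon\neq0$. Take $V=\oh_X(-m)$ with $m\gg0$, so that $h(V)\cong H^0(\cQ(m-1))^\vee\neq0$. By \eqref{eq:counit}, $\delta_V$ factors through $\id\otimes\varepsilon[-1]$. If $M\varepsilon=0$, then $M\delta_V=0$, and $M$ takes \eqref{eq:LV} to a split triangle. Then $\cE'[-2]$ is a direct summand of $M\bL V\cong MV$, contradicting \eqref{eq:vanishing}.

Choose isomorphisms $MP\cong P'$ and $M\cE\cong\cE'$. By Lemma \ref{lem:P}, they identify $M\varepsilon$ with a non-zero multiple of $\varepsilon'$. Using Step 3, and \eqref{eq:counit} on both threefolds, we conclude that
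\[
M\colon\Hom(K,\cE[i])\to\Hom(MK,M\cE[i])
\]
is bijective for all $K\in\Ku(X)$ and all $i$. The corresponding maps on $\Hom(\cE,K[i])$ and $\Hom(\cE,\cE[i])$ are bijective by semiorthogonality and exceptionality. Since $\Ku(X)$ and $\cE$ generate $\cD_X$, the functor $M$ is fully faithful on $\cD_X$. Its essential image contains $\Ku(X')$ and $\cE'$, so it is all of $\cD_{X'}$.
\end{proof}

\section{Categorical Torelli theorems for GM threefolds}\label{sec:torelli}

\subsection{Linear forms as natural transformations}
Let $\Nat_X$ be the vector space of all natural transformations $\id\to\sR$ of functors on $\cD_X$. For $a,b\in\Nat_X$, define $a\cdot b\colon\id\to\sR^2$ by
\[
(a\cdot b)_F:=\sR(a_F)\circ b_F=b_{\sR F}\circ a_F ,
\]
where the equality is the naturality of $b$. A linear form $s\in W$ gives an element $\theta(s)\in\Nat_X$, namely
\[
\theta(s)_F\colon F\xrightarrow{\ s\ }F(1)\xrightarrow{\ u\ }\sR F .
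\]
Multiplication by a section commutes with all morphisms of $\D^b(X)$. So for $s,t\in W$, the morphism $(\theta(s)\cdot\theta(t))_F$ is the composite
\begin{equation}\label{eq:product}
F\xrightarrow{\ st\ }F(2)\xrightarrow{\ u(1)\ }(\sR F)(1)\xrightarrow{\ u\ }\sR^2F .
\end{equation}
For the same reason, every sheaf $V$ satisfies
\begin{equation}\label{eq:iota}
\theta(s)_{\bL V}\circ\iota_0=\iota_1\circ s,\qquad
(\theta(s)\cdot\theta(t))_{\bL V}\circ\iota_0=\iota_2\circ st .
\end{equation}

\begin{lemma}\label{lem:rho}
There is a linear map $\rho\colon\Nat_X\to W$ with the following properties.
\begin{enumerate}
\item $\rho(\theta(s))=s$ for every $s\in W$.
\item $a_{\bL V}=\theta(\rho(a))_{\bL V}$ for all $a\in\Nat_X$ and $V\in\cN$.
\item If $\sum_k a_k\cdot b_k=0$, then $\sum_k\rho(a_k)\rho(b_k)=0$ in $H^0(\oh_X(2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in\Nat_X$. By Lemma \ref{lem:estimates}(1), for each $V\in\cN$ there is a unique $s_V\colon V\to V(1)$ with $a_{\bL V}\circ\iota_0=\iota_1\circ s_V$. For $f\colon V_1\to V_2$ in $\cN$, naturality of $a$, $\iota_0$ and $\iota_1$ gives $\iota_1\circ s_{V_2}\circ f=\iota_1\circ f(1)\circ s_{V_1}$. The same lemma lets us cancel $\iota_1$, so $s_V$ is natural in $V$.

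For $V=\oh_X(-m)$ with $m\gg0$, the map $s_V$ is multiplication by an element of $W$. Naturality for a non-zero map $\oh_X(-m-1)\to\oh_X(-m)$ shows that this element does not depend on $m$. Call it $\rho(a)$. Every $V\in\cN$ is a quotient of a sum of such line bundles, so every $s_V$ is multiplication by $\rho(a)$. A morphism $\bL V\to\sR\bL V$ is determined by its composite with $\iota_0$, so (1) and (2) follow from \eqref{eq:iota}.

For (3), take $V=\oh_X(-m)$ with $m\gg0$. The morphism $(a\cdot b)_{\bL V}$ depends only on $a_{\bL V}$ and $b_{\bL V}$. So (2) and \eqref{eq:iota} give $\iota_2\circ\sum_k\rho(a_k)\rho(b_k)=0$ in $\Hom(V,\sR^2\bL V)$. Now apply Lemma \ref{lem:estimates}(1) with $j=2$.
\end{proof}

We make no claim that $\rho$ is injective. What we need is that the negative sheaves of one threefold detect the linear forms of the other.

\begin{proposition}\label{prop:nonvanishing}
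Let $G\colon\cD_X\to\cD_{X'}$ be an exact equivalence, and let $s\in W'$. If $\theta'(s)$ vanishes on $G\bL V$ for every negative sheaf $V$ on $X$, then $s=0$.
\end{proposition}

\begin{proof}
Let $N\to\oh_{X'}$ be the fiber of $s\colon\oh_{X'}\to\oh_{X'}(1)$. Define an exact functor $Z$ on $\cD_{X'}$ by $ZF:=\bL'(F\otimes N)$, with the derived tensor product. Since $\bL'$ is isomorphic to the identity on $\cD_{X'}$, the map $N\to\oh_{X'}$ induces a morphism of exact functors $z\colon Z\to\id$. For every $F\in\cD_{X'}$ there is a triangle
\begin{equation}\label{eq:fiber}
ZF\xrightarrow{\ z_F\ }F\xrightarrow{\ \theta'(s)_F\ }\sR'F\to ZF[1].
\end{equation}
Thus $\theta'(s)_F=0$ if and only if $z_F$ has a right inverse.

Put $A:=G\bL\colon\Kb(\cN)\to\cD_{X'}$. By Lemmas \ref{lem:rotation} and \ref{lem:estimates}(3), for $V_1,V_2\in\cN$ and $i<0$ we have
\[
\Hom(AV_1,AV_2[i])=\Hom(AV_1,\sR'AV_2[i])=0 .
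\]
By \eqref{eq:fiber}, the map
\begin{equation}\label{eq:z}
z\circ-\colon\Hom(AV_1,ZAV_2[i])\to\Hom(AV_1,AV_2[i])
\end{equation}
is then injective for $i\leq0$. In particular, its source vanishes for $i<0$.

By hypothesis, $z_{AV}$ has a right inverse $\sigma_V$ for each $V\in\cN$. These right inverses are natural in $V$. Indeed, for $f\colon V_1\to V_2$, the injective map \eqref{eq:z} sends both $ZA(f)\circ\sigma_{V_1}$ and $\sigma_{V_2}\circ A(f)$ to $A(f)$.

Lemma \ref{lem:induction}, with $B=ZA$ and $T=A$, now shows that $z_{AC}$ has a right inverse for every $C\in\Kb(\cN)$. The functor $A$ is essentially surjective by Lemma \ref{lem:resolution}. So $\theta'(s)$ vanishes on every object of $\cD_{X'}$, and $s=\rho'(\theta'(s))=0$ by Lemma \ref{lem:rho}(1) for $X'$.
\end{proof}

\subsection{A Torelli theorem for the orthogonal of the structure sheaf}

\begin{theorem}\label{thm:orthogonal}
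Let $X$ and $X'$ be GM threefolds, and let $G\colon\cD_X\to\cD_{X'}$ be an exact equivalence. Then $X\cong X'$.
\end{theorem}

\begin{proof}
Fix $\alpha\colon\sR'G\to G\sR$ as in Lemma \ref{lem:rotation}. For $s\in W'$, define $\eta(s)\in\Nat_X$ by
\[
G(\eta(s)_F)=\alpha_F\circ\theta'(s)_{GF},
\]
and consider the linear map $\varphi:=\rho\circ\eta\colon W'\to W$.

If $\varphi(s)=0$, then $\eta(s)$ vanishes on $\bL V$ for all $V\in\cN$, by Lemma \ref{lem:rho}(2). Hence $\theta'(s)$ vanishes on all $G\bL V$, and $s=0$ by Proposition \ref{prop:nonvanishing}. Both $W$ and $W'$ have dimension $8$, so $\varphi$ is an isomorphism.

Suppose that $\sum_ks_kt_k=0$ in $H^0(\oh_{X'}(2))$, with $s_k,t_k\in W'$. Then $\sum_k\theta'(s_k)\cdot\theta'(t_k)=0$ by \eqref{eq:product}. Naturality of $\alpha$ gives
\[
G\big((\eta(s)\cdot\eta(t))_F\big)=\alpha_{\sR F}\circ\sR'(\alpha_F)\circ(\theta'(s)\cdot\theta'(t))_{GF},
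\]
so $\sum_k\eta(s_k)\cdot\eta(t_k)=0$ as well. By Lemma \ref{lem:rho}(3), we get $\sum_k\varphi(s_k)\varphi(t_k)=0$ in $H^0(\oh_X(2))$.

Use $\varphi$ to identify the two ambient spaces $\PP^7$. We have shown that every quadric containing $X'$ contains $X$. By \ref{G1}, this means that $X\subset X'$. Both are integral of dimension three, so $X=X'$.
\end{proof}

\subsection{The refined categorical Torelli theorem}

\begin{theorem}\label{thm:refined}
Let $X$ and $X'$ be GM threefolds, and let $\Phi\colon\Ku(X)\to\Ku(X')$ be an exact equivalence with $\Phi(\pi(\cE))\cong\pi'(\cE')$. Then $X\cong X'$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:extension} gives an exact equivalence $\cD_X\to\cD_{X'}$, and Theorem \ref{thm:orthogonal} applies to it.
\end{proof}

\begin{remark}
The Grassmannian was used only to supply \eqref{eq:taut}, \ref{G1} and \ref{G2}. The equality $\dim W=\dim W'$ also follows from the injectivity of $\varphi$ for $G$ and for $G^{-1}$. So the proof of Theorem \ref{thm:orthogonal} works for any two smooth Fano threefolds that are anticanonically embedded as intersections of quadrics. Theorem \ref{thm:refined} holds for them too, provided that $\cE$ and $\cE'$ are subbundles of trivial bundles and satisfy \ref{G2}.
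\end{remark}

\end{document}
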